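\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\col}{\mathrm{col}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Colored Point-set Embeddings of Trees and Outerplanar Graphs:
Tight Bounds on Every Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the worst-case number of bends per edge in $k$-colored point-set embeddings of $n$-vertex trees and outerplanar graphs of maximum degree $\Delta$. For all $k\ge3$ and $\Delta\ge3$ it is $\Theta\bigl(n/(1+\log_\Delta(n/k))\bigr)$. The lower bound holds on \emph{every} set of $n$ points, for almost all of its colorings. In particular, a forest of three stars needs $\Omega(n)$ edges with $\Omega(n)$ bends each, wherever the points lie. The earlier bound was $\Omega(n^{2/3})$ edges with $\Omega(n^{1/3})$ bends, on a convex point set. For bounded $k$ and $\Delta$ the answer drops to $\Theta(n/\log n)$. We also determine, up to a constant factor, the number of bends per edge that each individual outerplanar graph may need at fixed vertex locations.
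\end{abstract}

\section{Introduction}

Pach and Wenger~\cite{PW} showed that an $n$-vertex planar graph can be drawn without crossings and with $O(n)$ bends per edge even if the position of every vertex is prescribed. The largest number of bends on an edge is called the \emph{curve complexity}. They also showed that linear curve complexity is almost surely necessary when the graph has linearly many independent edges and its vertices are assigned at random to points in convex position. Gordon~\cite{Gordon} removed the convexity assumption for random members of families with $n!/2^{O(n)}$ labeled planar graphs.

In a $k$-colored point-set embedding the positions are only partly prescribed: vertices and points carry one of $k$ colors, and a vertex may use any point of its own color. Constant curve complexity suffices for planar graphs when $k=1$~\cite{KW} and for outerplanar graphs when $k=2$~\cite{outer}, whereas $2$-colored planar graphs may need linear curve complexity~\cite{BDL}. For $k=3$, a lower bound of $\Omega(n^{1/3})$ for outerplanar graphs appears in~\cite{outer}. Di Giacomo, Gasieniec, Liotta, and Navarra~\cite{DGLN} strengthened it: three monochromatic stars need $\Omega(n^{2/3})$ edges with $\Omega(n^{1/3})$ bends on an alternating convex point set. They asked whether this is tight, and they proved that five bends per edge suffice for $3$-colored paths.

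Their lower bound is far from the $O(n)$ upper bound, and it uses both convex position and vertices of linear degree. We close the gap, show that convexity is not needed, and find the exact dependence on the degree and on the number of colors.

\begin{itemize}
\item In Section~\ref{se:stars} we consider forests of monochromatic stars of distinct colors. If $m$ vertices lie outside the two largest stars, then on every point set almost every coloring forces $\Omega(m)$ edges with $\Omega(m)$ bends each (Theorem~\ref{th:stars}). For three equal stars this gives $\Omega(n)$ edges with $\Omega(n)$ bends, which is optimal.

\item In Section~\ref{se:trees} we prove that, for $3\le k\le n$ and $\Delta\ge3$, the worst-case curve complexity of $k$-colored forests, trees, and outerplanar graphs of maximum degree at most $\Delta$ is
\[
\Theta\!\left(\frac{n}{1+\log_\Delta(n/k)}\right),
\]
with absolute constants (Theorems~\ref{th:lower} and~\ref{th:upper}). Both bounds hold on every point set. The upper bound already fails for $3$-colored graphs of treewidth two and maximum degree three.

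\item Also in Section~\ref{se:trees}, we show that every outerplanar graph $G$ has worst-case curve complexity $\Theta(1+\mu(G))$ at fixed vertex locations, up to an additive constant. Here $\mu(G)$ is the least number of edges left after deleting two vertices (Theorem~\ref{th:fixed}).
\end{itemize}

Several tools come from earlier work. Separators underlie the lower bounds of~\cite{PW} and~\cite{Gordon}, and Gordon combines them with a short encoding of the subsets cut out by a polygon. Our Lemma~\ref{le:many} follows this plan. His encoding of a whole drawing has an additive term of $O(n)$ bits, so it gives no bound for a constant number of colors. For three stars we use a topological argument instead. Lemma~\ref{le:reorder} adapts the idea of placing two vertex orders on two coordinate axes, from simultaneous embedding~\cite{Brass,DM}. The sublinear bounds known in that area~\cite{DM,Mondal} allow the point set to be chosen, while here it is given.

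\section{Preliminaries}\label{se:prel}

A \emph{$k$-colored} graph or point set has one of $k$ colors on each vertex or point $x$, denoted by $\col(x)$. A colored point set $S$ is \emph{compatible} with a colored graph $G$ if each color occurs equally often in both. A \emph{point-set embedding} of $G$ on $S$ is a planar polyline drawing that maps the vertices bijectively to $S$ and preserves colors. A \emph{random coloring} of an uncolored set $S$ is obtained by copying the colors of $G$ along a uniformly random bijection $V(G)\to S$. It is uniform among the compatible colorings.

All drawings, arcs, and regions are polygonal, unless stated otherwise. The \emph{nodes} of a drawing are its vertices and bends. Points are in \emph{general position} if no three are collinear and no two have the same $x$-coordinate. The latter condition can always be obtained by a rotation, and then $seq(S)$ denotes the sequence of colors of $S$ from left to right. All constants hidden in asymptotic notation are absolute.

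A \emph{topological book embedding} is a planar drawing with all vertices on a line, the \emph{spine}, which the edges may cross. We use three known results.

\begin{theorem}[{\cite{outer}; see~\cite[Lemma~2]{DGLN}}]\label{th:book}
Suppose that $G$ has a topological book embedding with color sequence $seq(S)$ along the spine and at most $h$ spine crossings on each edge. Then $G$ has a point-set embedding on $S$ with $O(h+1)$ bends per edge.
\end{theorem}

\begin{theorem}[\cite{ACNS}]\label{th:acns}
There is a constant $A$ such that any $r$ points in general position are the vertex set of at most $A^r$ plane straight-line graphs.
\end{theorem}

\begin{theorem}[\cite{GM}; see also~\cite{PSS}]\label{th:sep}
Let $H$ be a planar graph with nonnegative vertex weights that sum to $1$ and are at most $2/3$ each. Then $V(H)$ splits into two sets of weight at most $2/3$ that are joined by $O\bigl(\sqrt{\sum_v\deg(v)^2}\bigr)$ edges.
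\end{theorem}

It is convenient to keep the graph still and let the spine wind. A \emph{thread} of $G$ is a simple arc, in some planar drawing of $G$, that passes through all vertices and otherwise meets the edges only in proper crossings. Its ends lie off the drawing. Its \emph{order} is the order in which it visits the vertices, and its \emph{load} is the largest number of crossings on an edge.

\begin{lemma}\label{le:thread}
If $G$ has a thread of load $h$ whose order has color sequence $seq(S)$, then $G$ has a point-set embedding on $S$ with curve complexity $O(h+1)$.
\end{lemma}
\begin{proof}
Close the thread by running back along one side of it. This adds at most $h+2$ crossings to each edge. Apply a homeomorphism of the sphere that maps the closed curve to a line and sends to infinity a point of the return arc that lies off the drawing. Now use Theorem~\ref{th:book}.\qed
\end{proof}

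Given a planar drawing and a connected open region $R$, a \emph{piece} is a component of the intersection of $R$ with the interior of an edge.

\begin{lemma}\label{le:route}
(i) Any two points of the closure of $R$ that lie off the drawing are joined by a simple arc through $R$ that avoids the vertices and crosses each piece at most once.
(ii) Some simple arc in $R$ visits all vertices in $R$ and crosses each piece at most twice.
\end{lemma}
\begin{proof}
The drawing cuts $R$ into cells, and adjacency across pieces defines a connected graph on the cells. For (i), follow a shortest path in this graph. For (ii), draw a spanning tree of it, crossing each piece at most once. Attach every vertex in $R$ to this tree as a leaf, through an incident cell. Then walk once around the tree, passing through the attached leaves.\qed
\end{proof}

\section{Point-set Embeddings of Stars}\label{se:stars}

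We show that a drawing with few bends yields a partition of the points into few convex parts that is strongly correlated with the coloring. There are too few such partitions for this to happen with a random coloring.

A labeling $\lambda\colon S\to\{0,1,2\}$ is \emph{$t$-simple} if $S$ can be partitioned into at most $t$ parts with pairwise disjoint convex hulls so that $\lambda$ is constant on each part. The \emph{vertical decomposition} of a plane straight-line graph is obtained by drawing, from every vertex, a vertical extension upward and downward until it hits the graph or goes to infinity. Its cells are open and convex.

\begin{lemma}\label{le:faces}
Let $Q$ be a plane straight-line graph with $q\ge1$ vertices and with no point of $S$ in the interior of an edge. If $\lambda$ is constant on the points inside each face of $Q$, then $\lambda$ is $O(q)$-simple.
\end{lemma}
\begin{proof}
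The vertices of $Q$, the open extensions, and the cells of the vertical decomposition are $O(q)$ disjoint convex sets that cover $S$. Each of them is a single point or lies inside one face.\qed
\end{proof}

We do not claim the next estimate as new. Closely related counts appear in~\cite{Gordon} and in the work of Ge, Shu, and Xu~\cite{GSX}. We include a short proof.

\begin{lemma}\label{le:count}
For every $\delta>0$ there is $\eta>0$ such that, for large $n$, any $n$ points in general position have at most $2^{\delta n}$ labelings that are $\eta n$-simple.
\end{lemma}
\begin{proof}
Let $t=\lfloor\eta n\rfloor$, and consider a partition into at most $t$ parts with disjoint convex hulls. For a part $K$, let $s_K$ be the segment, possibly a single point, that joins its leftmost and rightmost points. These segments are disjoint. By Theorem~\ref{th:acns} they can be chosen in at most $A^{2t}\sum_{i\le2t}\binom ni\le(eAn/2t)^{2t}$ ways.

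Their vertical decomposition has at most $q=3t+1$ cells, and every point other than an endpoint lies in a cell. If such a point $p$ belongs to $K$, the vertical segment from $p$ to $s_K$ lies in the hull of $K$ and so meets no other $s_{K'}$. Hence $s_K$ bounds the cell of $p$ from above or from below. The points of a cell therefore belong to at most two known parts, which are separated by a line. For a cell with $r$ points this leaves at most $(r+1)^2$ possibilities. By the inequality of arithmetic and geometric means, there are at most $(1+n/q)^{2q}$ possibilities for all cells together. The labels contribute a factor of at most $3^t$. The product of the three factors is $2^{O(\eta\log(1/\eta))n}$.\qed
\end{proof}

A \emph{star cover} of a colored point set $S$ is a planar polyline drawing of a forest with one star for each color. The vertices of that star are the points of its color, together with possibly a root outside $S$. A star cover of $S$ yields one of any subset, by deleting leaves and unused stars. If $|S|=n$, an edge is \emph{expensive} if it has more than $\eps n$ bends, and the cover is \emph{$\eps$-cheap} if it has at most $\eps n$ expensive edges.

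To bound the number of colorings with an $\eps$-cheap cover, we may assume that $S$ and the nodes of each cover are in general position. Indeed, fix one cover for each of these finitely many colorings. A small enough perturbation of $S$ and of the other nodes keeps all of them planar.

\begin{lemma}\label{le:three}
For every small enough $\eps>0$ and all large $n$ the following holds. If any $n$ points are colored at random with three classes of size $n/3$, then an $\eps$-cheap star cover exists with probability at most $2^{-\eps n}$.
\end{lemma}
\begin{proof}
Take an $\eps$-cheap cover, delete its expensive edges together with their leaves, and regard all bends as vertices. Enclose the three resulting trees in a generic triangle and add straight edges to obtain a triangulation $T$. Attach the three outer corners to the trees one at a time by edges of $T$. Now $V(T)$ is partitioned into three trees $T_0,T_1,T_2$ of diameter $O(\eps n)$. Give all vertices of $T_i$ color $i$, the color of its star. A face of $T$, possibly the outer one, is \emph{rainbow} if its corners have three different colors.

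We claim that $T$ has a subgraph $Q$ with $O(\eps n)$ vertices such that no face of $Q$ contains vertices of all three colors in its interior.

\textbf{Case 1: There is a rainbow face.} A rainbow face has one edge with end colors $0$ and $1$, and any other face has zero or two. So the number of rainbow faces is even, and there are two of them, $f$ and $f'$. Let $P_i$ be the path of $T_i$, possibly trivial, between their corners of color $i$. Let $Q$ consist of $P_0,P_1,P_2$ and the boundaries of $f$ and $f'$.

Suppose that a face $f''$ of $Q$ contains vertices of all colors. Then $f''\ne f,f'$. Following $T_i$ from inside $f''$ towards $P_i$ shows that the boundary of $f''$ contains a vertex of $P_i$, for each $i$. Place a new vertex in each of $f,f',f''$, join it to the three paths within that face, and contract the paths. This gives a planar drawing of $K_{3,3}$, which is impossible.

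\textbf{Case 2: There is no rainbow face.} Give an oriented edge $uv$ the value in $\{-1,0,1\}$ congruent to $\col(v)-\col(u)$ modulo $3$. The values sum to zero around every face, hence around every cycle. If every two of the trees were joined by an edge, some cycle would have sum $3$. So we may assume that no edge joins $T_0$ to $T_2$.

Let $W$ be the set of faces with a corner in $T_0$, and let $Z$ be the set of edges incident to exactly one face of $W$. An edge of $Z$ has no end in $T_0$ or $T_2$, so both its ends are in $T_1$. Since $Z$ is a sum of face boundaries modulo $2$, all its degrees are even. Thus $Z$ is a sum modulo $2$ of fundamental cycles of $T_1$, each formed by a path of $T_1$ and one more edge. A generic curve from $T_0$ to $T_2$ crosses $Z$ an odd number of times. It therefore crosses one of these cycles an odd number of times. This cycle separates $T_0$ from $T_2$, and we take it as $Q$. The claim is proved.

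Add the deleted leaves to $Q$ as isolated vertices. Label the points inside each face with a color missing from that face. Label each point that is a vertex of $Q$ with a color other than its own. By Lemma~\ref{le:faces} we obtain an $O(\eps n)$-simple labeling $\lambda$ with $\lambda(p)\ne\col(p)$ for every point $p$.

Now fix a labeling $\lambda$. It gives some label $i$ to at least $n/3$ points. The random class of color $i$ avoids them with probability at most $(2/3)^{n/3}\le2^{-n/6}$. For small $\eps$, Lemma~\ref{le:count} leaves at most $2^{n/12}$ labelings to consider, and the union bound completes the proof.\qed
\end{proof}

\begin{lemma}\label{le:many}
For every small enough $\eps>0$ and all large $n$ the following holds. If any $n$ points are colored at random with prescribed class sizes $n_i$, where $2\le n_i\le\eps n$, then an $\eps$-cheap star cover exists with probability at most $2^{-\eps n}$.
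\end{lemma}
\begin{proof}
Take an $\eps$-cheap cover of the point set $S$ and delete its expensive edges, keeping their ends. Enclose the drawing in a box and draw the vertical extensions from all nodes inside the box. We obtain a plane graph $H$ with $O(\eps n^2)$ vertices and convex bounded faces. The root of color $i$ has degree at most $n_i+2$, and every other vertex has degree at most $4$. Since $\sum_i n_i^2\le\eps n^2$, the squared degrees sum to $O(\eps n^2)$.

Apply Theorem~\ref{th:sep} with weight $1/n$ on each point of $S$. It splits $V(H)$ into sides $U_0,U_1$, each with at least $n/3$ points of $S$, joined by $O(\sqrt\eps\,n)$ \emph{cut edges}. Label every point by its side.

This labeling is $O(\sqrt\eps\,n)$-simple. To see this, mark an interior point of each cut edge. In each bounded face with marks on its boundary, join them by segments to one interior point. Let $Q$ consist of these segments and the box. Each sector of a face, or each undivided face, borders vertices of only one side. Assigning it that side defines a locally constant function on the interior of the box minus $Q$. So Lemma~\ref{le:faces} applies.

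A leaf is on the side of its root unless its edge is expensive or contains a cut edge. Let $B$ be the union of the color classes whose roots are in $U_0$. Then $B$ differs from $S\cap U_0$ in $O(\sqrt\eps\,n)$ points, which can be chosen in $2^{O(\sqrt\eps\log(1/\eps))n}$ ways. Hence, by Lemma~\ref{le:count} and for small $\eps$, the set $B$ belongs to a family of at most $2^{n/10}$ sets that depends only on $S$, all of size between $n/4$ and $3n/4$.

There are at most $2^{n/2}$ sets of colors. The classes of a given set of colors form a given member $B$ of the family with probability at most $1/\binom n{|B|}\le2^{-0.8n}$. The union bound gives probability at most $2^{-0.2n}$.\qed
\end{proof}

\begin{theorem}\label{th:stars}
There is a constant $c>0$ with the following property. Let $F$ be a forest of monochromatic stars of distinct colors, each with at least two vertices. Suppose that $m\ge1/c$ vertices lie outside the two largest stars, and let $S$ be any set of $|V(F)|$ points. For a random coloring of $S$, with probability at least $1-2^{-cm}$, every point-set embedding of $F$ on $S$ has more than $cm$ edges with more than $cm$ bends each.
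\end{theorem}
\begin{proof}
Fix an $\eps$ that suits both lemmas, and let $s$ be the size of the third largest star. If $s>\eps m$, let $V'$ consist of $s$ vertices from each of the three largest stars. Otherwise let $V'$ consist of the $m$ vertices outside the two largest stars. In both cases $n=|V'|\ge\eps m$.

Condition on the image $S'$ of $V'$ under the random bijection. The coloring of $S'$ is then random. By Lemma~\ref{le:three} or Lemma~\ref{le:many}, with probability at least $1-2^{-\eps n}$ it has no $\eps$-cheap star cover. Every point-set embedding of $F$ contains a star cover of $S'$, so a small enough $c\le\eps^2$ works.\qed
\end{proof}

\begin{corollary}\label{co:three}
Let $F$ consist of three $n$-vertex monochromatic stars of distinct colors. On every set of $3n$ points, all but a $2^{-\Omega(n)}$ fraction of the compatible colorings force $\Omega(n)$ edges with $\Omega(n)$ bends each.
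\end{corollary}

By the upper bound of~\cite{PW}, neither quantity can be improved. Joining the roots by a path gives the same statement for a caterpillar.

\section{Point-set Embeddings of Trees and Outerplanar Graphs}\label{se:trees}

Throughout this section, let
\[
\Lambda=1+\log_\Delta(n/k).
\]
We first carry Theorem~\ref{th:stars} over to trees of small degree.

\begin{lemma}\label{le:lanes}
Let $T$ be a plane straight-line tree with root $r$, and let $U$ be a set of non-root vertices. Every neighborhood of $T$ contains a planar polyline drawing of the star with root $r$ and leaves $U$ in which the edge to $u$ has at most $2\,\dist_T(r,u)$ bends.
\end{lemma}
\begin{proof}
Draw a small circle around each vertex. For each $v\ne r$, draw one \emph{lane} for every vertex of $U$ in the subtree of $v$. These lanes are disjoint segments, parallel and very close to the edge from $v$ to its parent, that join the two circles. Choose them so that no two lane ends on a circle are antipodal. Inside the circle of $r$, join all lane ends to $r$.

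On the circle of $v\ne r$, the ends of the lanes from the parent are consecutive. If $v\notin U$, there are equally many other ends, and we match the two kinds by nested chords. If $v\in U$, name the ends $a_0,\dots,a_s,b_s,\dots,b_1$ in circular order, where the $a_i$ come from the parent. For $0\le j\le s$, the chords $a_{i-1}b_i$ ($i\le j$) and $a_ib_i$ ($i>j$) are disjoint, and they leave $a_j$ on the boundary of a convex region $R_j$ of the disk. The chords $a_0b_1,a_1b_1,a_1b_2,a_2b_2,\dots$ follow one another across the disk, and $R_j$ extends from $a_{j-1}b_j$ to $a_{j+1}b_{j+1}$, or to the circle where such a chord is undefined. So $R_0,\dots,R_s$ cover the disk. Choose $j$ with $v\in R_j$, draw its chords, and join $a_j$ to $v$.

Every $u\in U$ is now joined to $r$ by a polyline with two bends for each edge of its path in $T$. These polylines meet only at $r$.\qed
\end{proof}

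\begin{theorem}\label{th:lower}
For all large $n$, all $3\le k\le n$, and all $\Delta\ge3$, there is a $k$-colored $n$-vertex tree of maximum degree at most $\Delta$ with the following property. On every set of $n$ points, all but a $2^{-\Omega(n)}$ fraction of the compatible colorings force $\Omega(\min\{n,k\Delta\})$ edges with $\Omega(n/\Lambda)$ bends each.
\end{theorem}
\begin{proof}
Split the vertices as evenly as possible into $\min\{k,\lfloor n/2\rfloor\}$ color classes. On a class of size $s$, where $2\le s=O(n/k)$, build a rooted tree as follows. The root has $\min\{\Delta,s-1\}$ branches of sizes as equal as possible, and each branch is a $(\Delta-1)$-ary tree filled level by level. This tree has depth $O(\Lambda)$, and each branch has $O(1+n/(k\Delta))$ vertices.

Take a point-set embedding of this forest and regard its bends as vertices. Applying Lemma~\ref{le:lanes} to each tree, with $U$ its original non-root vertices, gives a point-set embedding of a star forest with the same color classes. At least $n/4$ vertices lie outside the two largest stars. By Theorem~\ref{th:stars}, for all but a $2^{-\Omega(n)}$ fraction of the colorings, $\Omega(n)$ vertices must therefore have a root path drawn with $\Omega(n)$ segments. Each such path has an edge with $\Omega(n/\Lambda)$ bends. These vertices occupy $\Omega(\min\{n,k\Delta\})$ branches, and paths in different branches share no edge.

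To obtain a tree, connect one leaf of each component along a path. If all $k$ colors are required to occur, split some classes. Both changes only add constraints.\qed
\end{proof}

For the upper bound, we construct a thread of constant load that visits $\Theta(\Lambda)$ \emph{levels} one after another, where each level has about the same share of every color. We then assign the vertices to the points so that the left-to-right order seldom changes level, and we reorder the thread.

Let $\rho$ and $\pi=(u_1,\dots,u_n)$ be two orders of $V(G)$. The \emph{width} of $\pi$ over $\rho$ is the maximum, over all prefixes of $\rho$, of the number of pairs $\{u_i,u_{i+1}\}$ with exactly one member in the prefix.

\begin{lemma}\label{le:reorder}
If $G$ has a thread with order $\rho$ and load $h$, and $\pi$ has width $w$ over $\rho$, then $G$ has a thread with order $\pi$ and load at most $(h+4)w$.
\end{lemma}
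\begin{proof}
After a homeomorphism, a thin neighborhood of the thread is the square $[0,n+1]^2$, and the drawing inside it has the following form. The $j$-th vertex of $\rho$ has $x$-coordinate $j$. Its edges leave it along segments that run to the top or bottom side within the strip $|x-j|<1/4$. Each crossing with the thread is a vertical segment across the square, outside these strips.

Move each $u_i$ vertically to height $i$, keeping the other ends of its segments fixed. The drawing remains planar. The polyline $u_1,\dots,u_n$ is $y$-monotone, and slightly prolonged it is a thread with order $\pi$. It crosses every vertical line with non-integer $x$-coordinate at most $w$ times. Each of its segments that meets the $j$-th strip crosses one of the lines $x=j\pm1/2$, so there are at most $2w$ such segments. Inside the square, an edge consists of at most $h$ vertical segments and two end segments. It is thus crossed at most $hw+4w$ times.\qed
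\end{proof}

Lemmas~\ref{le:thread}, \ref{le:route}(ii), and~\ref{le:reorder} already give the $O(n)$ bound of~\cite{PW}. The next two lemmas provide a better initial thread.

\begin{lemma}\label{le:sorted}
Let $G$ be a spanning subgraph of a plane graph $G^+$, and let $g\colon V(G)\to\{0,\dots,L\}$ change by at most one along each edge of $G$. Let $G_j^+$ be the subgraph of $G^+$ induced by the vertices with $g\le j$. Suppose that every $G_j^+$ is nonempty and connected and has all other vertices in its outer face. Then $G$ has a thread of load at most $22$ along which $g$ is nondecreasing.
\end{lemma}
\begin{proof}
Let $D_j$ be a thin closed neighborhood of $G_j^+$ with its holes filled. It is a topological disk, and the vertices it contains are those with $g\le j$. Let the thickness grow with $j$, so that $D_j$ lies in the interior of $D_{j+1}$. The boundary of $D_j$ crosses once each edge of $G$ whose ends have values $j$ and $j+1$, and it meets no other edge of $G$. Put $R_j=\operatorname{int}(D_j)\setminus D_{j-1}$, where $D_{-1}=\emptyset$. Each edge of $G$ has at most two pieces in all the regions $R_j$ together.

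Choose a point $p_j$ on the boundary of $D_j$, off the drawing. By Lemma~\ref{le:route}(ii), draw an arc in $R_j$ through all its vertices. By Lemma~\ref{le:route}(i), extend one end to $p_{j-1}$ if $j>0$, and then the other end to $p_j$. Each extension is drawn in $R_j$ minus the current arc. This region is connected, because the arc meets the boundary of $R_j$ in at most one point. The three steps cross an original piece at most $2$, $3$, and $6$ times, respectively. Concatenating the arcs gives the thread.\qed
\end{proof}

\begin{lemma}\label{le:levels}
Let $G$ be a connected outerplanar graph with $n\ge3$ vertices and maximum degree at most $\Delta$. Let $L\ge1$ and $1\le b\le n$ be integers. Then $V(G)$ can be partitioned into a set $Y$ of size $O(nL\Delta^L/b)$ and \emph{groups} of size at most $b$ so that the following holds. Whichever \emph{targets} in $\{1,\dots,L\}$ are assigned to the groups, there is a function $g\colon V(G)\to\{0,\dots,L\}$ that equals the target on each group and is nondecreasing along some thread of load at most $22$.
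\end{lemma}
\begin{proof}
Draw $G$ with straight edges on the corners of a convex polygon, and extend it to a triangulation of the polygon. Root the dual tree of the triangles. Repeatedly mark a lowest node whose remaining subtree has more than $b$ nodes, and remove that subtree. Then mark the root, and close the set of marked nodes under lowest common ancestors in the original tree. This marks $O(n/b)$ triangles. Each component of unmarked nodes has at most $b$ nodes and one or two marked neighbors.

The triangles of such a component form a convex polygon, a \emph{patch}. Its one or two sides shared with marked triangles are its \emph{gates}. Its other sides lie on the boundary of the whole polygon. A vertex that is not a corner of a marked triangle lies in exactly one patch. A patch with two gates is \emph{short} if it contains a path of $G$ with at most $2L$ edges from one gate to the other, and \emph{long} otherwise.

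Let $X$ consist of the corners of the marked triangles and the vertices of one such path in each short patch. Then $|X|=O(nL/b)$. Let $Y$ be the set of vertices at distance less than $L$ from $X$ in $G$, so that $|Y|\le|X|\Delta^L$. The vertices of a patch outside $Y$ form a group. A patch has at most $b+2$ vertices, at least two of them in $X$, so each group has size at most $b$.

Let $t_K$ be the target of the group of patch $K$, chosen arbitrarily if the group is empty. Put $g=0$ on $X$, and
\[
g(v)=\min\{t_K,\ \dist_G(v,X)\}\qquad\text{for }v\in K\setminus X.
\]
This function equals the target on each group. Adjacent vertices outside $X$ lie in the same patch, so $g$ changes by at most one along each edge of $G$.

To form $G^+$, add to $G$ the sides of the marked triangles and one \emph{bypass} for each long patch. The bypass joins the ends of one of the two boundary chains between the gates, and it runs along this chain just outside the polygon. Chains of different patches share no side, so $G^+$ is plane. It remains to check the hypotheses of Lemma~\ref{le:sorted}.

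The two gates of a patch are connected within $X$ by a short path or by a bypass. Hence $G^+[X]$ is connected. Also, $g$ does not increase along a shortest path of $G$ from any vertex to $X$. So every $G_j^+$ is connected.

Now let $g(v)>j$, and let $K$ be the patch of $v$; then $j<t_K\le L$. We show that no cycle of $G_j^+$ encloses $v$. The vertex $v$ is on the outer face of $G^+$ unless $K$ is long and its bypass $e$ covers $v$. In that case $v$ is on the outer face of $G^+-e$, so an enclosing cycle would use $e$. The rest of this cycle joins the two gates of $K$. No edge of $G^+$ leads from beyond a gate to the rest of the graph except through the ends of that gate. So the cycle contains a path of $G$ inside $K$ from one gate to the other.

The only vertices of $X$ in the long patch $K$ are the ends of its gates. Every vertex of the path has $g\le j<t_K$, so it is within distance $L-1$ of a gate, along a path inside $K$. Some edge of the path therefore has one end this close to the first gate and the other end this close to the second. This gives a path with at most $2L-1$ edges between the gates, although $K$ is long. The contradiction completes the proof.\qed
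\end{proof}

\begin{theorem}\label{th:upper}
Let $1\le k\le n$ and $\Delta\ge3$. Every $k$-colored $n$-vertex outerplanar graph $G$ of maximum degree at most $\Delta$ has a point-set embedding with curve complexity $O(n/\Lambda)$ on every compatible point set $S$.
\end{theorem}
\begin{proof}
We may assume that $G$ is connected. Indeed, adding the sides of the polygon in a convex drawing replaces $\Delta$ by $\Delta+2$, which changes $\Lambda$ by a factor of at most two. Put $L=\lfloor\frac14\log_\Delta(n/k)\rfloor$. If $L=0$, the $O(n)$ bound suffices. Otherwise $L=\Theta(\Lambda)$, and we put $b=L^2\Delta^L$. Since $L^5\le27^L\le\Delta^{3L}$,
\begin{equation}\label{eq:b}
bL^3\le\Delta^{4L}\le n/k.
\end{equation}
Lemma~\ref{le:levels} gives groups of size at most $b$ and a set $Y$ of size $O(n/L)$.

Give each group, and each single vertex of $Y$, an independent uniformly random target in $\{1,\dots,L\}$. Let $n_i$ be the number of vertices of color $i$, and let $\alpha_{ij}$ be the number of these with target $j$. Then $\alpha_{ij}$ has mean $n_i/L$ and variance at most $bn_i/L$. By the Cauchy--Schwarz inequality and~\eqref{eq:b},
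\[
\mathbb E\sum_{i,j}\Bigl|\alpha_{ij}-\frac{n_i}L\Bigr|
\le\sqrt{bL}\sum_i\sqrt{n_i}\le\sqrt{bLkn}\le\frac nL.
\]
Fix targets for which the sum is at most $n/L$. Let $g$ be the function that Lemma~\ref{le:levels} gives for the targets of the groups, and let $\rho$ be the order of its thread. Each \emph{level} $g^{-1}(j)$ is an interval of $\rho$ with at most $2n/L+|Y|=O(n/L)$ vertices.

Next, cut $S$ from left to right into $\lceil n/b\rceil$ runs of at most $b$ points. The same calculation gives targets for the runs such that the numbers $\beta_{ij}$ of points with color $i$ and target $j$ satisfy $\sum_{i,j}|\beta_{ij}-n_i/L|\le n/L$. Thus
\[
\sum_{i,j}\min\{\alpha_{ij},\beta_{ij}\}
=n-\frac12\sum_{i,j}|\alpha_{ij}-\beta_{ij}|\ge n-\frac nL.
\]
So there is a color-preserving bijection $V(G)\to S$ under which all but $n/L$ vertices have the same target as their point. Call a vertex \emph{irregular} if it is one of these exceptions or belongs to $Y$. There are $O(n/L)$ irregular vertices.

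Let $\pi$ order the vertices by the $x$-coordinates of their points. Two consecutive vertices of $\pi$ are on the same level unless one is irregular or their points lie in different runs. As $b\ge L$, only $O(n/L)$ consecutive pairs have different levels. A prefix of $\rho$ splits at most one level, and that level contains $O(n/L)$ consecutive pairs. Hence $\pi$ has width $O(n/L)$ over $\rho$. Lemmas~\ref{le:reorder} and~\ref{le:thread} give the embedding.\qed
\end{proof}

\begin{corollary}\label{co:tight}
Let $n$ be large, $3\le k\le n$, and $\Delta\ge3$, and fix any $n$ points. The worst-case curve complexity over all $k$-colored forests of maximum degree at most $\Delta$ and all compatible colorings of the points is $\Theta\bigl(n/(1+\log_\Delta(n/k))\bigr)$. The same holds for trees and for outerplanar graphs. For fixed $k$ and $\Delta$ it is $\Theta(n/\log n)$.
\end{corollary}

Outerplanarity cannot be dropped from Theorem~\ref{th:upper}. Take $K_{2,3}$, with degree-two vertices $x_0,x_1,x_2$, and attach a path of color $i$ to $x_i$ so that the three color classes have equal size. This graph has treewidth two and maximum degree three. In any planar drawing, each face of the $K_{2,3}$ misses some $x_i$ on its boundary and so contains no point of color $i$. With $h$ bends per edge, the $K_{2,3}$ has $O(h+1)$ nodes. Using it as $Q$ at the end of the proof of Lemma~\ref{le:three} shows that $h=\Omega(n)$ for almost all colorings.

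We close with fixed vertex locations, where the same tools determine the curve complexity graph by graph. Recall that $\mu(G)$ is the minimum of $|E(G-u-v)|$ over all pairs of vertices $u\ne v$.

\begin{theorem}\label{th:fixed}
Let $G$ be outerplanar, let $\mu=\mu(G)$, and let $S$ be any set of $|V(G)|$ points. Every bijection $V(G)\to S$ extends to a planar drawing with $O(\mu+1)$ bends per edge. If $\mu$ is large, all but a $2^{-\Omega(\mu)}$ fraction of the bijections force $\Omega(\mu)$ edges with $\Omega(\mu)$ bends each.
\end{theorem}
\begin{proof}
Let $u,v$ attain the minimum, and let $Z$ be the set of isolated vertices of $G-u-v$. Then $G-Z$ has at most $2\mu+2$ vertices. Take an outerplanar drawing of $G-Z$ and add an extra edge $e$ from $u$ to $v$ in the outer face. By Lemma~\ref{le:route}, draw a thread of load at most $2$ and extend it so that it ends just after crossing $e$. Its load is still $O(1)$. Replace $e$ by $|Z|$ parallel copies, and place the vertices of $Z$ at their last crossings with the thread, in the left-to-right order of their points. Delete the resulting edges that are not in $G$.

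We obtain a thread of $G$ of constant load, whose order $\rho$ lists $G-Z$ and then $Z$. Let $\pi$ be the left-to-right order of all vertices. At most $4\mu+4$ consecutive pairs of $\pi$ involve a vertex outside $Z$. The other pairs are consecutive in $\rho$ as well, so a prefix of $\rho$ separates at most one of them. Lemmas~\ref{le:reorder} and~\ref{le:thread} give the upper bound.

For the lower bound, by Theorem~\ref{th:stars} it suffices to find in $G$ a forest of nontrivial stars with $\Omega(\mu)$ vertices outside its two largest stars. We then give each star its own color and condition on the set of points used by the forest. If three vertices have degree at least $\mu/12$, they are the roots of three disjoint stars with $\lfloor(\mu/12-2)/3\rfloor$ leaves each. Otherwise delete two vertices of largest degree. At least $\mu$ edges remain, so by planarity at least $\mu/3$ vertices are not isolated. A minimal edge cover of these vertices is a forest of stars, each with at most $\mu/12+1$ vertices. At least $\mu/6-2$ vertices lie outside its two largest stars.\qed
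\end{proof}

The forest of Theorem~\ref{th:stars} has $\mu\le m$. So the number of bends in that theorem is optimal for every choice of star sizes.

\section{Open Problems}

Three questions are not settled here. (i) Corollary~\ref{co:tight} requires $\Delta\ge3$, and its formula fails for $3$-colored paths~\cite{DGLN}. Is the curve complexity of $k$-colored paths bounded by a function of $k$? For $k=4$ this was asked in~\cite{DGLN}. (ii) Is there a graph-by-graph description, as in Theorem~\ref{th:fixed}, for a fixed number of colors? (iii) Our constants are not optimized. What is the leading constant for three stars, and how does it depend on the point set?

\end{document}
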